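\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Geometric convergence of the displaced Fock state expansion through the quantum critical point of the sub-Ohmic spin-boson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The displaced Fock state (DFS) expansion of the spin-boson ground state is analyzed to all orders, for a continuous bath with any exponent $0<s<1$. We prove that the variational energy error at order $N$ is at most a constant times $[\sin(\pi s/2)]^{16N/19}$. The ratio does not depend on the coupling, the tunneling or the bias, and the bound holds at the critical point. No convergence faster than geometric is possible uniformly in the coupling. The order-$N$ magnetization curve lies exponentially close to the exact one, and its threshold converges to the exact critical coupling. The exact exponent $\beta$, whenever it exists, is an explicit limit of DFS data. In particular, if $\beta<1/2$, the amplitude of any square-root law describing the DFS curves must grow exponentially with the order.
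\end{abstract}

\maketitle

A two-level system coupled to a continuum of oscillators, the spin-boson model~\cite{Leggett}, is the simplest setting in which dissipation drives a quantum phase transition. When the spectral function behaves as $\omega^s$ with $0<s<1$, the spin localizes at a critical coupling $\lambda_c$, above which the magnetization is expected to grow as $(\lambda-\lambda_c)^\beta$. The mapping to a long-range Ising chain predicts $\beta=1/2$ for $s<1/2$ and a smaller, $s$-dependent value for $s>1/2$~\cite{LRI}.

Analytical treatments usually start from the polaron ansatz of Silbey and Harris~\cite{SH} or its asymmetric version~\cite{Chin}. He, Duan and Chen~\cite{He1} made this ansatz the zeroth order of an expansion in displaced Fock states (DFS). They found $\beta=0.5$ at second order for all $s$ studied, and argued that higher orders would not change it. Their later fourth-order calculation~\cite{He2} gave the same exponent, but appeared converged only for $s<1/2$. At $s=0.8$ it gave $\lambda_c=0.297$, against the Monte Carlo value $0.359$. Superpositions of many coherent states~\cite{Blunden,Shen} and, recently, a squeezed polaron~\cite{Barberena} describe the critical bath better, but come without error bounds.

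Among numerical methods, the renormalization group~\cite{Bulla}, Monte Carlo simulation~\cite{Winter} and shifted boson bases~\cite{Alvermann,Guo} have together established support for the Ising prediction. Rigorous work has shown that the transition exists~\cite{Spohn,HHS,Betz}. The bounds on boson truncation known to us concern finite times~\cite{Woods} or gapped states~\cite{Tong}, and the compression theorems of Refs.~\cite{Bravyi} concern fermionic baths. None of them applies at $\lambda_c$, where there is no gap and the bath is squeezed on every frequency scale~\cite{Blunden}. Whether the DFS expansion converges there, and what it says about the true $\beta$, has therefore remained open.

In this work both questions are answered for every order and every $0<s<1$, without discretizing the bath. The main tool is Gaussian domination~\cite{FSS}, applied to a model whose softest modes are frozen in an optimal coherent state.

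With the cutoff frequency as the unit of energy, the Hamiltonian is
\begin{equation}
H=H_S+H_B+\sigma_z\,\phi(v),\qquad H_S=-\tfrac{\Delta}{2}\sigma_x-h\sigma_z,\qquad H_B=\int_0^1\omega\,a_\omega^\dagger a_\omega\,d\omega .
\end{equation}
Here $\Delta>0$, $\phi(f)=a(f)+a^\dagger(f)$ and $v(\omega)^2=\lambda\omega^s/2$, which corresponds to the convention $J(\omega)=2\pi\lambda\omega^s$ of Ref.~\cite{He1}. Let $E(\lambda,h)$ be the infimum of the spectrum. The exact spontaneous magnetization and critical coupling are
\begin{equation}
M(\lambda)=\lim_{h\downarrow0}\frac{E(\lambda,0)-E(\lambda,h)}{h},\qquad \lambda_c=\inf\{\lambda:M(\lambda)>0\}.
\end{equation}
It is known that $M$ is nondecreasing and that $0<\lambda_c<\infty$~\cite{Spohn,HHS,Betz}.

A DFS of order $N$ is a normalized vector
\begin{equation}
\Psi=D(\alpha_\uparrow)\psi_\uparrow|\!\uparrow\rangle+D(\alpha_\downarrow)\psi_\downarrow|\!\downarrow\rangle ,\qquad D(\alpha)=e^{a^\dagger(\alpha)-a(\alpha)},
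\label{DFS}
\end{equation}
where $\psi_\uparrow$ and $\psi_\downarrow$ contain at most $N$ bosons and the displacements are arbitrary square-integrable functions. The infrared-singular displacements of the localized phase arise as limits. Let $E_N$ be the infimum of $\langle H\rangle$ over these states. Reference~\cite{He1} omits the one-boson terms, which costs at most two orders (Appendix B). It also fixes the coefficients by projection, whereas we minimize the energy. Throughout, we write
\begin{equation}
\rho=\sin\frac{\pi s}{2},\qquad b=\frac{1-s}{1+s}.
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{There is a constant $C_s$, depending only on $s$, such that for all $\lambda>0$, $\Delta>0$, $h$ and $N$,}
\begin{equation}
0\le E_N-E\le C_s\,(1+\sqrt\lambda)\,\rho^{16N/19}.
\label{T1}
\end{equation}

The proof is given in Appendices A and B. Freezing the modes below a frequency $\mu$ costs an energy $O(\mu)$. In the displaced frame, the remaining modes hold $O(\ln(1/\mu))$ bosons, with an exponential tail governed by $\rho$. Choosing $\mu$ exponentially small in $N$ balances the two errors. For $s=0.2$, $0.4$, $0.6$ and $0.8$ the ratio $\rho^{16/19}$ is about $0.37$, $0.64$, $0.84$ and $0.96$. This trend agrees with the slowing of convergence seen in Ref.~\cite{He2}.

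An accurate energy does not by itself give an accurate magnetization. In the localized phase, a superposition of the two ordered states can have any magnetization in $[-M,M]$ at no energy cost. A DFS of moderate order cannot form such a superposition, and this leads to the next result. Set $h=0$, and fix $\Delta$ and a compact interval $I\subset(0,\infty)$ with $\lambda_c$ in its interior. For each $\lambda\in I$, choose any DFS of order $N$ with energy at most $E_N+\rho^N$, and let $m_N(\lambda)$ be its value of $\langle\sigma_z\rangle$.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $\delta_N=\rho^{2bN/5}$. There is an $N_0(s,\Delta,I)$ such that for all $N\ge N_0$ and all $\lambda\in I$,}
\begin{equation}
M(\lambda-\delta_N)^2-\delta_N\;\le\; m_N(\lambda)^2\;\le\; M(\lambda+\delta_N)^2+\delta_N .
\label{T2}
\end{equation}

The proof, in Appendix C, assumes nothing about the nature of the transition. To extract critical data, define a threshold and a square-root amplitude by
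\begin{equation}
\lambda_N=\inf\{\lambda\in I: m_N(\lambda)^2>\delta_N\},\qquad
A_N=\sup_{\lambda\in I,\ \lambda\ge\lambda_N+\delta_N}\frac{m_N(\lambda)^2}{\lambda-\lambda_N}.
\end{equation}

\medskip\noindent\textbf{Corollary.} \emph{The thresholds converge, $\lambda_N\to\lambda_c$. If the exponent $\beta$ exists, in the sense that $M(\lambda_c+t)=t^{\beta+o(1)}$ as $t\downarrow0$, then $|\lambda_N-\lambda_c|$ is exponentially small in $N$ and}
\begin{equation}
\beta=\lim_{N\to\infty}\frac{\ln|m_N(\lambda_N+1/N)|}{\ln(1/N)} .
\label{beta}
\end{equation}
\emph{If moreover $\beta\le1/2$, then}
\begin{equation}
1-2\beta=\lim_{N\to\infty}\frac{\ln A_N}{\ln(1/\delta_N)} .
\label{CAM}
\end{equation}

\noindent\emph{Proof.} By Eq.~(\ref{T2}), $\lambda_c-\delta_N\le\lambda_N\le\lambda_c+\delta_N+t$ for every small $t>0$ with $M(\lambda_c+t)^2>2\delta_N$. This gives convergence. Under the power law we may take $t=\delta_N^{1/(2\beta')}$ for any $\beta'>\beta$, so the convergence is exponential. Both $\delta_N$ and $|\lambda_N-\lambda_c|$ are then smaller than any power of $1/N$, and Eq.~(\ref{T2}) gives Eq.~(\ref{beta}).

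For $\beta\le1/2$ the same choice gives $|\lambda_N-\lambda_c|\le\delta_N^{1-o(1)}$. Fix $0<a<1$. Equation~(\ref{T2}) yields $m_N(\lambda_N+t)^2=t^{2\beta+o(1)}$ when $\delta_N^{1-a}\le t\to0$. It also yields $m_N(\lambda_N+t)^2\le\delta_N^{2\beta(1-a)-o(1)}$ when $\delta_N\le t\le\delta_N^{1-a}$. Hence
\[
\delta_N^{(1-a)(2\beta-1)+o(1)}\le A_N\le\delta_N^{2\beta(1-a)-1-o(1)},
\]
and $a\to0$ gives Eq.~(\ref{CAM}). $\square$

\medskip
Equation~(\ref{CAM}) is a rigorous form, for this expansion, of Suzuki's coherent-anomaly relation~\cite{Suzuki}. It identifies what is missing from the inference of Ref.~\cite{He1}. A fixed-order exponent is defined arbitrarily close to the onset, where Eq.~(\ref{T2}) does not constrain it. A slope of $1/2$ at each order is therefore not the relevant test. In the range $\beta\le1/2$, the exact exponent equals $1/2$ if and only if $A_N$ grows subexponentially.

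Finally, one may ask whether better displacements or coefficients could reach the critical point at a bounded order. They cannot.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $h=0$. There are $c,r>0$, depending on $s$ and $\Delta$, such that for all small $\delta>0$,}
\begin{equation}
E_N-E\ge\delta^{\,r}\qquad\text{at }\lambda=\lambda_c-\delta,\text{ whenever }N+1\le c\ln(1/\delta).
\end{equation}

The proof is in Appendix D. Taking $\delta=e^{-(N+1)/c}$ and using Theorem 1, we obtain
\begin{equation}
\sup_{\lambda\in I}\,(E_N-E)=e^{-\Theta(N)}.
\end{equation}
Thus the order needed for energy accuracy $\varepsilon$ across the transition is proportional to $\ln(1/\varepsilon)$.

In summary, the variational DFS expansion converges geometrically through the quantum critical point for every sub-Ohmic bath, and no faster uniform law holds. Its magnetization curves determine the exact critical coupling and the exact exponent, provided the order grows as the critical point is approached.

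\textsl{Outlook}. We have not evaluated $\beta(s)$, proved that it exists, or determined the exponent at a fixed order. Nor have we shown that solutions of the projection equations of Ref.~\cite{He1} attain the variational accuracy. The constant $16/19$ is not claimed to be optimal. The best ratio at $\lambda_c$ would be interesting to find, since it may distinguish $s<1/2$ from $s>1/2$.

\appendix

\section{Frozen soft modes and Gaussian domination}

We use the following standard facts~\cite{Spohn,HHS,Betz,HHL,Huebner} about a bath with a positive lowest frequency and coupling function $w$. The ground state $\Psi_0$ is simple and isolated, and it is not orthogonal to $\Phi=|\sigma_x=1\rangle|0\rangle$. Its imaginary-time $\sigma_z$ correlations are the $T\to\infty$ limits of those of the measure
\begin{equation}
dP(\sigma)\,\exp\Big[h\int\sigma_t\,dt+\frac12\iint W(t-t')\sigma_t\sigma_{t'}\,dt\,dt'\Big],\qquad W(t)=\int w^2e^{-\omega|t|}d\omega ,
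\label{FK}
\end{equation}
on paths $\sigma:[-T,T]\to\{\pm1\}$. Here $P$ is the symmetric jump process of rate $\Delta/2$.

This measure is a limit of ferromagnetic Ising chains. For $h\ge0$, Griffiths' inequalities therefore make $\Gamma(t)=\langle\sigma_0\sigma_t\rangle$ nonnegative and nondecreasing in $W$, $h$ and $T$. At $T=\infty$ it is nonincreasing in $|t|$, by the spectral theorem. The pull-through and Hellmann--Feynman formulas read
\begin{equation}
a_\omega\Psi_0=-w(\omega)\,(H-E_0+\omega)^{-1}\sigma_z\Psi_0,\qquad
\frac{\delta E_0}{\delta w^2(\omega)}=-\int_0^\infty e^{-\omega t}\,\Gamma(t)\,dt .
\label{PT}
\end{equation}
Removing the modes below $\nu$ from a gapless bath raises the energy by at most $\int_0^\nu w^2/\omega$, as one sees by completing the square. Energy inequalities may thus be proved with a cutoff $\nu$, which is then sent to zero.

\emph{The frozen model.} Put $\kappa(\mu)=\int_0^\mu v^2/\omega=\lambda\mu^s/(2s)$ and $\kappa=\kappa(1)$. The labels $>$ and $<$ refer to modes above and below $\mu\in(0,1]$. For real $y$, define on the spin and the modes above $\mu$
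\begin{equation}
H_{\mu,y}=H_S+H_B^>+(\sigma_z-y)\,\phi(v_>)+\kappa\,[(\sigma_z-y)^2-1].
\end{equation}
For a state $\chi$ of this system, put the soft modes in the vacuum and apply $D(-y\,1_{\omega>\nu}\,v/\omega)$. As $\nu\to0$, the energy $\langle H\rangle$ of the resulting state tends to $\langle\chi,H_{\mu,y}\chi\rangle$. If $\chi$ has at most $N$ bosons, that state is a DFS of order $N$.

Undoing the displacement of the hard modes shows that $H_{\mu,y}$ is unitarily equivalent to
\begin{equation}
H_S+H_B^>+\sigma_z\phi(v_>)+\kappa(\mu)\,[(\sigma_z-y)^2-1].
\label{undo}
\end{equation}
Its lowest energy therefore attains its minimum over $y\in\mathbb R$ at some $x=x_\mu\in[-1,1]$. Call this minimum $e_\mu$ and the ground state of $H_{\mu,x}$ $\Psi_\mu$. Comparison with $y=0$ gives $E\le e_\mu\le E+\kappa(\mu)$.

\emph{Gaussian domination.} Let $\xi_t=\sigma_t-x$, and let $\mathbb E$ denote the $T\to\infty$ path expectation for $\Psi_\mu$. Let $K$ be the convolution operator with symbol
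\begin{equation}
K(p)=2\kappa-\int_\mu^1\frac{2\omega v^2}{\omega^2+p^2}\,d\omega\ \ge\ \lambda k(p),\qquad
k(p)=\int_0^1\frac{\omega^{s-1}p^2}{\omega^2+p^2}\,d\omega\ \ge\ \frac{\min(|p|,1)^s}{2s}.
\label{k}
\end{equation}
The last bound follows by restricting the integral to $\omega<|p|$.

Take a compactly supported step function $u(t)$. Since $x$ is a minimizer, $H_{\mu,x-u(t)}-e_\mu\ge0$ for every $t$. The time-ordered exponential of minus this operator is thus a contraction. By the Feynman--Kac formula, its $\Phi$ matrix element over $[-T,T]$ is proportional to
\[
\int dP\,e^{h\int\sigma}\exp\big[-\tfrac12\langle\xi+u,K(\xi+u)\rangle\big],
\]
where $\xi$ is set to zero outside $[-T,T]$. Divide by the value at $u=0$ and let $T\to\infty$. The ratio tends to the expectation of a contraction in $\Psi_\mu$, so
\[
\mathbb E\exp\big[-\langle Ku,\xi\rangle-\tfrac12\langle u,Ku\rangle\big]\le1 .
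\]
The operator $K$ is invertible on $L^1\cap L^2$, because its convolution part has $L^1$ norm $2\kappa-2\kappa(\mu)<2\kappa$. Step functions are dense and $|\xi|\le2$. Hence, for every real $f\in L^1\cap L^2$,
\begin{equation}
\mathbb E\,e^{\langle f,\xi\rangle}\le\exp\Big[\frac12\int\frac{dp}{2\pi}\,\frac{|\hat f(p)|^2}{\lambda k(p)}\Big].
\label{GD}
\end{equation}

First order in $f$ gives $\mathbb E\xi_t=0$, that is, $\langle\sigma_z\rangle=x$. Second order with $f=e^{-\omega t}1_{t>0}$ gives, for all $0<\omega\le1$,
\begin{equation}
\int_0^\infty e^{-\omega t}\,\mathbb E[\xi_0\xi_t]\,dt=\omega\,\mathbb E\langle f,\xi\rangle^2
\le\int\frac{dp}{2\pi}\frac{\omega}{(\omega^2+p^2)\lambda k(p)}\le\frac{c_s}{\lambda\,\omega^{s}},\qquad c_s=\frac{2s}{\cos(\pi s/2)} .
\label{IR}
\end{equation}

\emph{The cost of freezing.} For $\nu<\mu$, trace the modes in $(\nu,\mu)$ out of $\Psi_\nu$ and use the result as a trial state for $H_{\mu,x_\nu}$. The discarded free energy of these modes is nonnegative, so
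\[
e_\mu\le e_\nu-\big\langle(\sigma_z-x_\nu)\,\phi(v1_{(\nu,\mu)})\big\rangle .
\]
The pull-through formula holds here with $\sigma_z-x_\nu$ in place of $\sigma_z$. With Eq.~(\ref{IR}), it bounds the last term by $\int_\nu^\mu 2v^2c_s/(\lambda\omega^s)\,d\omega\le c_s\mu$. Letting $\nu\to0$, we obtain
\begin{equation}
0\le e_\mu-E\le c_s\,\mu .
\label{freeze}
\end{equation}

\section{The boson number and the energy error}

Let $\mathcal N$ be the boson number. We first show that, for $s<u<1$ and $z=\sin(\pi u/2)/\rho$,
\begin{equation}
\langle\Psi_\mu,z^{\mathcal N}\Psi_\mu\rangle\le B\,\mu^{-\Lambda},\qquad \Lambda=\frac{(1+u)^2-(1+s)^2}{16},
\label{number}
\end{equation}
where $B\ge1$ depends only on $s$ and $u$.

\emph{Reduction to a determinant.} Put $F_\pm(\omega)=v(\omega)\int_0^\infty e^{-\omega t}\xi_{\pm t}\,dt$ for $\mu<\omega<1$. Along a given spin path, the bath vacuum evolves into a multiple of $e^{-a^\dagger(F_-)}|0\rangle$. The matrix element of $z^{\mathcal N}$ between two such vectors is $e^{z\langle F_-,F_+\rangle}$. Its value at $z=1$ is the part of the path weight that couples the two half-lines. With Fatou's lemma as $T\to\infty$, this gives (compare Ref.~\cite{HHL})
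\begin{equation}
\langle z^{\mathcal N}\rangle\le\mathbb E\,e^{(z-1)\langle F_-,F_+\rangle}\le\mathbb E\,e^{(z-1)\|F\|^2/4},\qquad F=F_-+F_+ .
\end{equation}
The Fourier transform of $e^{-\omega|t|}$ is $2\omega/(\omega^2+p^2)$. Equation~(\ref{GD}) therefore gives $\mathbb E\,e^{\langle g,F\rangle}\le e^{\langle g,Rg\rangle}$, where $R$ acts on $L^2(\mu,1)$ with the kernel
\begin{equation}
R(\omega,\omega')=\frac{(\omega\omega')^{1+s/2}}{\pi}\int_0^\infty\frac{dp}{(\omega^2+p^2)(\omega'^2+p^2)\,k(p)} .
\label{R}
\end{equation}
The coupling $\lambda$ has cancelled. Now average over $g=\sqrt{(z-1)/2}\,\zeta$, with $\zeta$ a standard Gaussian vector in a finite-dimensional subspace, and let the subspace increase. Provided $(z-1)\|R\|<1$, we get
\begin{equation}
\langle z^{\mathcal N}\rangle\le\det[1-(z-1)R]^{-1/2}.
\label{det}
\end{equation}

\emph{The norm of $R$.} Write $R=YY^*$ with $Y(\omega,p)=\omega^{1+s/2}/[\sqrt{\pi k(p)}\,(\omega^2+p^2)]$. Put $a=(1+s)/2$ and $c_a=\cos(\pi a/2)$. The ratio
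\[
\int_0^X\frac{w^{a}\,dw}{1+w^2}\bigg/\int_0^X\frac{w^{s-1}\,dw}{1+w^2}
\]
increases with $X$, because $a>s-1$, and its limit is $\rho/c_a$. Since $k(p)=p^s\int_0^{1/p}w^{s-1}(1+w^2)^{-1}dw$, it follows that
\[
\int_0^\infty Y\,\sqrt{k}\,p^{-a}\,dp=\frac{\sqrt\pi}{2c_a}\,\omega^{-1/2},\qquad
\int_0^1Y\,\omega^{-1/2}\,d\omega\le\frac{\rho}{\sqrt\pi\,c_a}\,\sqrt{k}\,p^{-a}.
\]
The Schur test gives
\begin{equation}
\|R\|\le\frac{\rho}{2c_a^2}=\frac{\rho}{1-\rho}\equiv\theta .
\end{equation}
The condition $(z-1)\theta<1$ is the same as $z\rho<1$, which holds.

\emph{The determinant.} Let $R^\infty$ be given by Eq.~(\ref{R}) with $k$ replaced by $k_\infty=\pi p^s/(2\rho)$, which is the integral in Eq.~(\ref{k}) extended to all $\omega>0$. Since $0\le k_\infty-k\le p^2$, Eq.~(\ref{k}) gives $0\le1/k-1/k_\infty\le4s$. Therefore $0\le R^\infty\le R$ and
\[
\mathrm{Tr}\,(R-R^\infty)\le\frac{4s}{\pi}\int_0^1\omega^{2+s}\frac{\pi}{4\omega^3}\,d\omega=1 .
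\]
Differentiating along the segment from $R^\infty$ to $R$ shows that replacing $R$ by $R^\infty$ lowers the right side of Eq.~(\ref{det}) by a factor of at most
\[
B=\exp\Big\{\frac{z-1}{2[1-(z-1)\theta]}\Big\}.
\]

In the variable $\ell=\ln\omega$, the operator $R^\infty$ is a convolution, restricted to an interval of length $\ln(1/\mu)$. Its kernel and symbol are
\[
\frac{\tan(\pi s/2)}{\pi}\,\frac{\sinh a\ell}{\sinh\ell}\qquad\text{and}\qquad\frac{\rho}{\cosh\pi q-\rho}.
\]
Let $\Pi$ be the projection on this interval and $X$ the convolution on the whole line. For convex $G$ with $G(0)=0$, Jensen's inequality in an eigenbasis of $\Pi X\Pi$ gives Berezin's bound $\mathrm{Tr}\,G(\Pi X\Pi)\le\mathrm{Tr}\,\Pi G(X)\Pi$. Hence
\[
-\frac12\ln\det[1-(z-1)R^\infty]\le\ln\frac1\mu\cdot\frac{1}{4\pi}\int_{-\infty}^\infty\ln\frac{\cosh\pi q-\rho}{\cosh\pi q-z\rho}\,dq=\Lambda\ln\frac1\mu .
\]
The integral is evaluated by writing $z\rho=-\cos\vartheta$ with $\vartheta=\pi(1+u)/2$, differentiating in $\vartheta$, and using $\int dq/(\cosh\pi q+\cos\vartheta)=2\vartheta/(\pi\sin\vartheta)$. This proves Eq.~(\ref{number}).

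\emph{Proof of Theorem 1.} Choose $\mu=z^{-N/(1+\Lambda)}$, so that $z^{-N}\langle z^{\mathcal N}\rangle\le B\mu$. Let $\Psi^{(n)}$ be the $n$-boson component of $\Psi_\mu$, and let $\chi=\sum_{n\le N}\Psi^{(n)}$. The eigenvalue equation gives
\[
\langle\chi,(H_{\mu,x}-e_\mu)\chi\rangle=-\langle\Psi^{(N)},(\sigma_z-x)\,a(v_>)\Psi^{(N+1)}\rangle\le2\|v\|\sqrt{N+1}\,B\mu .
\]
Also $\|\chi\|^2\ge1-B\mu$ and $\|v\|^2\le\lambda/2$. If $B\mu\le1/2$, we use $\chi$ as the trial state, together with Eq.~(\ref{freeze}). Otherwise we freeze all modes and use $E_N-E\le e_1-E\le c_s\le2Bc_s\mu$. In both cases
\begin{equation}
E_N-E\le C(s,u)\big[1+\sqrt{\lambda(N+1)}\big]\,z^{-N/(1+\Lambda)} .
\end{equation}
As $u\to1$, we have $z\to1/\rho$ and $\Lambda\to(1-s)(3+s)/16<3/16$. So $u$ can be fixed with $z^{-1/(1+\Lambda)}<\rho^{16/19}$. The strict inequality absorbs the factor $\sqrt{N+1}$, and Eq.~(\ref{T1}) follows. $\square$

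To remove the one-boson terms, add to this trial state two bosons in a mode supported below $\nu$. The energy rises by at most $2\nu$, and the state now has between $2$ and $N+2$ displaced bosons. An arbitrarily small vacuum component brings it to the form used in Ref.~\cite{He1}. Theorem 1 therefore holds for that family too, with a larger $C_s$.

\section{The magnetization}

From now on $h=0$, and the constants $C$, $c$ and $\varepsilon_0$ depend only on $s$, $\Delta$ and $I$. Let $\Psi$ be a DFS of order $N$ at $\lambda\in I$, with $\langle H\rangle\le E+\varepsilon$ and $\langle\sigma_z\rangle=m$. We show that, for $0<\varepsilon\le\varepsilon_0$ and $0<\delta\le\frac12\min I$,
\begin{equation}
M(\lambda-\delta)^2-\frac{C\sqrt{N+1}\,\varepsilon^{b}}{\delta}\le m^2\le M(\lambda+\delta)^2+\frac{C\varepsilon^{b}}{\delta}.
\label{sandwich}
\end{equation}
Theorem 2 follows by taking $\varepsilon=C\rho^{16N/19}$ and $\delta=\delta_N$, since $16/19>4/5$.

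The method is to read off $M^2$ from the response of the energy to the soft part of the bath. A related asymptotic identity was used for the Ohmic case in Ref.~\cite{Bhattacharya}. Let $E[\lambda,\lambda']$ be the ground energy with coupling $\lambda$ above $\mu$ and $\lambda'$ below $\mu$. Put $\tau=\delta\mu^s/(2s)$.

\emph{Upper bound.} Two baths coupled to $\sigma_z$ act as one bath with the sum of their spectral functions. Placing an additional soft bath in its optimal coherent state gives, for any state of magnetization $m$,
\begin{equation}
E[\lambda,\lambda+\delta]\le\langle H\rangle-\tau m^2 .
\label{add}
\end{equation}

Next, compute $E-E[\lambda,\lambda+\delta]$ from Eq.~(\ref{PT}) with a cutoff $\nu$. By Griffiths' inequalities, $\Gamma(t)$ along the interpolation is bounded by its value in the frozen model (\ref{undo}) with coupling $\lambda+\delta$ and cutoff $\nu$. We may take $x_\nu\ge0$ by symmetry, and that value is $x_\nu^2+\mathbb E[\xi_0\xi_t]$.

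Using $\Psi_\nu$ as a trial state in a field $h>0$ gives $hx_\nu\le e_\nu-E(\lambda+\delta,h)$. Hence $\limsup_{\nu\to0}x_\nu\le M(\lambda+\delta)$. Equation~(\ref{IR}) now yields
\begin{equation}
E-E[\lambda,\lambda+\delta]\le\frac\delta2\int_0^\mu\omega^s\Big[\frac{M(\lambda+\delta)^2}{\omega}+\frac{c_s}{\lambda\omega^s}\Big]d\omega=\tau M(\lambda+\delta)^2+\frac{c_s\delta\mu}{2\lambda}.
\end{equation}
Together with Eq.~(\ref{add}), this gives $m^2\le M(\lambda+\delta)^2+C\mu^{1-s}+C\varepsilon/(\delta\mu^s)$. The choice $\mu=\varepsilon^{2/(1+s)}$ proves the upper bound in Eq.~(\ref{sandwich}).

\emph{Exclusion of macroscopic superpositions.} The frozen model with $\mu=y=1$ gives $E\le\kappa-\sqrt{4\kappa^2+\Delta^2/4}<-\kappa$, while $H\ge-\kappa-\Delta\sigma_x/2$. Thus $\langle\sigma_x\rangle\ge c>0$ if $\varepsilon_0$ is small enough.

Let $\chi_\uparrow,\chi_\downarrow$ be the normalized bath components of $\Psi$, with probabilities $p_\uparrow,p_\downarrow$. Then $|\langle\chi_\uparrow,\chi_\downarrow\rangle|\ge\langle\sigma_x\rangle\ge c$. For complex $f$, let $q_\uparrow,q_\downarrow$ be the means of $\phi(f)$ in these components. The standard deviations are at most $2\sqrt{N+1}\,\|f\|$, because a displacement only shifts $\phi(f)$ by a constant. The identity
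\[
(q_\uparrow-q_\downarrow)\langle\chi_\uparrow,\chi_\downarrow\rangle=\langle\chi_\uparrow,(\phi-q_\downarrow)\chi_\downarrow\rangle-\langle(\phi-q_\uparrow)\chi_\uparrow,\chi_\downarrow\rangle
\]
then gives
\begin{equation}
|q_\uparrow-q_\downarrow|\le C\sqrt{N+1}\,\|f\| .
\label{cat}
\end{equation}
The same bound holds for the covariance $\langle\sigma_z\phi(f)\rangle-m\langle\phi(f)\rangle=2p_\uparrow p_\downarrow(q_\uparrow-q_\downarrow)$.

\emph{Lower bound.} Take $f=v_<$, whose norm is at most $C\mu^{(1+s)/2}$. Since $H_B^<+m\phi(v_<)\ge-\kappa(\mu)m^2$, the soft modes contribute to $\langle H\rangle$ at least
\[
-\kappa(\mu)m^2-C\sqrt{N+1}\,\mu^{(1+s)/2}.
\]
Keep the reduced state of the spin and the hard modes, and replace the soft modes by the optimal coherent state for the coupling $\lambda-\delta$. Their contribution becomes $-[\kappa(\mu)-\tau]m^2$, so
\begin{equation}
E[\lambda,\lambda-\delta]-E\le\varepsilon+\tau m^2+C\sqrt{N+1}\,\mu^{(1+s)/2}.
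\label{remove}
\end{equation}

On the other hand, approximate ground states in a field $h\downarrow0$ have energy tending to $E$ and limiting magnetization at least $M$. Inserting them in Eq.~(\ref{add}) gives, at every coupling $\lambda'$,
\begin{equation}
E[\lambda',\lambda']-E[\lambda',\lambda'+\delta]\ge\tau M(\lambda')^2 .
\label{gain}
\end{equation}
By Eq.~(\ref{PT}) and Griffiths' inequalities, such an energy gain can only increase when the coupling of the hard modes is raised. Therefore
\[
E[\lambda,\lambda-\delta]-E\ge E[\lambda-\delta,\lambda-\delta]-E[\lambda-\delta,\lambda]\ge\tau M(\lambda-\delta)^2 .
\]
Comparison with Eq.~(\ref{remove}), again with $\mu=\varepsilon^{2/(1+s)}$, proves the lower bound in Eq.~(\ref{sandwich}). $\square$

\section{The order needed near the critical point}

We show that any accurate state near $\lambda_c$ contains logarithmically many bosons, while an accurate DFS contains $O(N+1)$.

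\emph{A finite-size criterion.} Let $\Gamma_L(t)$ be the correlation $\langle\sigma_0\sigma_t\rangle$ for the measure (\ref{FK}) on $[-L,L]$, and define
\begin{equation}
Q_L[W]=2\Gamma_L(L)+\int_{-L}^Ldt\,\Gamma_L(t)\int_{|t'|>L}W(t-t')\,dt' .
\end{equation}
For a finite Ising ferromagnet with couplings $J_{ij}$, a set $S\ni0$ and a site $n\notin S$, the modified Simon inequality~\cite{DCT} states that
\[
\langle\sigma_0\sigma_n\rangle\le\sum_{i\in S,\,j\notin S}\tanh(J_{ij})\,\langle\sigma_0\sigma_i\rangle_S\,\langle\sigma_j\sigma_n\rangle ,
\]
where $\langle\cdot\rangle_S$ refers to the model restricted to $S$.

Apply it to the Ising chains approximating Eq.~(\ref{FK}), with $S$ a window of half-width $L$ around an arbitrary base point. The two nearest-neighbor bonds leaving $S$ have $\tanh J\le1$ and produce the first term of $Q_L$. By Griffiths' inequalities, windows cut by the ends of $[-T,T]$ contribute no more than full ones. Sum over $n$, maximize over the base point and take the continuum limit. The maximal integrated correlation $\chi_T$ then obeys $\chi_T\le2L+Q_L\chi_T$. So $Q_L<1$ implies $\int\Gamma\le2L/(1-Q_L)$.

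Let $W_c$ be the kernel at $\lambda_c$. We claim that
\begin{equation}
Q_L[W_c]\ge1\qquad\text{for all }L\ge1 .
\label{Qc}
\end{equation}
Otherwise, by continuity, $Q_L<1$ at some coupling $\lambda_c+2\delta$. Since $Q_L$ is monotone in $W$, $\int\Gamma$ is then uniformly bounded for all smaller kernels. By Eq.~(\ref{PT}), the left side of Eq.~(\ref{gain}) at $\lambda'=\lambda_c+\delta$ is $O(\mu^{1+s})$. As $\tau\propto\mu^s$, this forces $M(\lambda_c+\delta)=0$, a contradiction.

\emph{Accurate states contain many bosons.} Now let $\delta$ be small, $\lambda=\lambda_c-\delta$ and $\nu=\delta^{2/s}$. Let $H^\nu$ and $\mathcal N_\nu$ be the Hamiltonian and the boson number with only the modes above $\nu$. The model $H'=H^\nu+\delta\,\mathcal N_\nu$ has the kernel
\[
W'(t)=e^{-\delta|t|}\int_\nu^1v^2e^{-\omega|t|}d\omega .
\]
From $W_c(t)\le C(1+|t|)^{-1-s}$ we get $\|W_c-W'\|_1\le C\delta^s$. On $[-L,L]$ the two actions differ by at most $CL\delta^s$, and so do the two correlation functions. Hence $|Q_L[W_c]-Q_L[W']|\le CL^2\delta^s$. By Eq.~(\ref{Qc}),
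\[
Q_L[W']\ge\tfrac12\qquad\text{for }1\le L\le L_*\equiv\delta^{-s/3}.
\]

Let $\Gamma'$ be the ground-state correlation of $H'$, and put $X(L)=\int_0^L\Gamma'(t)\,dt$. The function $\Gamma'$ dominates the finite-volume correlation and is nonincreasing. Chebyshev's integral inequality therefore gives
\[
Q_L[W']\le2\Gamma'(L)+C\int_0^L\frac{\Gamma'(t)\,dt}{(1+L-t)^{s}}\le CL^{-s}X(L).
\]
Thus $X(L)\ge cL^s$ for $1\le L\le L_*$. In the same range $W'(t)\ge ct^{-1-s}$. The pull-through formula, with frequencies $\omega+\delta$, and an integration by parts show that the ground state of $H'$ has
\begin{equation}
\langle\mathcal N_\nu\rangle'=\int_0^\infty t\,W'(t)\Gamma'(t)\,dt\ge c\int_1^{L_*}t^{-s}\,dX(t)\ge c\ln\frac1\delta-C .
\end{equation}
The ground energy of $H'$ is at least $E+\delta\langle\mathcal N_\nu\rangle'$. Moreover $H^\nu\le H+\kappa(\nu)$, with $\kappa(\nu)\le C\delta^2$. Any state with $\langle H\rangle\le E+\varepsilon$ and $\varepsilon\le\delta$ can be used as a trial state for $H'$, and so satisfies
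\begin{equation}
\langle\mathcal N_\nu\rangle\ge c\ln\frac1\delta-C .
\label{many}
\end{equation}

\emph{An accurate DFS contains few bosons.} Let such a state be a DFS of order $N$. Let $\bar a_\uparrow$, $\bar a_\downarrow$ and $\bar a$ be the means of $a_\omega$ in $\chi_\uparrow$, $\chi_\downarrow$ and $\Psi$. In each component, the boson number measured from the mean displacement has expectation at most $N$. Equation~(\ref{cat}) gives $\|\bar a_\uparrow-\bar a_\downarrow\|^2\le C(N+1)$. Consequently
\[
\langle\mathcal N_\nu\rangle\le C(N+1)+\int_\nu^1|\bar a|^2d\omega .
\]
Displacing the modes above $\nu$ by $-(\bar a+mv/\omega)$ lowers the energy by $\int_\nu^1\omega|\bar a+mv/\omega|^2d\omega$. This integral is therefore at most $\varepsilon$, and
\[
\int_\nu^1|\bar a|^2d\omega\le C(\varepsilon+m^2)/\nu .
\]
Since $M(\lambda+\delta/2)=0$, Eq.~(\ref{sandwich}) gives $m^2\le C\varepsilon^b/\delta$. Choose $\varepsilon=\delta^r$ with $r=(1+2/s)/b$. Then $(\varepsilon+m^2)/\nu\le C$, and $\langle\mathcal N_\nu\rangle\le C(N+1)$.

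For small $\delta$ this contradicts Eq.~(\ref{many}) whenever $N+1\le c\ln(1/\delta)$ with $c$ small enough. For such $N$, no DFS has energy at most $E+\delta^r$. This proves Theorem 3. $\square$

\end{document}
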